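\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathcal{Q}}

\title{Hamilton Cycles and Connectivity in Dense Regular Digraphs and Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a large $d$-regular oriented graph on at most $(14d+4)/3$ vertices is Hamiltonian if and only if it is strongly well-connected, and that the same holds for large $d$-regular digraphs on at most $3d$ vertices. Both bounds are exact. The first extends the range $4d+1$ of Jackson's conjecture. For every $t$, we also determine up to an additive constant the smallest order of a non-Hamiltonian strongly $t$-connected $d$-regular oriented graph or digraph. This answers the questions on connectivity raised by Lo, Patel and Y{\i}ld{\i}z, three of them in the negative.
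\end{abstract}

\section{Introduction}\label{sec:intro}

A Hamilton cycle in a digraph is a directed cycle through all of its vertices. By a theorem of Ghouila-Houri~\cite{GH}, an $n$-vertex digraph has one if all in- and outdegrees are at least $n/2$. For oriented graphs, that is, digraphs without $2$-cycles, Keevash, K\"uhn and Osthus~\cite{KKO} showed that the threshold is $(3n-4)/8$ when $n$ is large.

Much smaller degrees suffice if the digraph is \emph{$d$-regular}, meaning that all in- and outdegrees equal $d$. Jackson~\cite{J81} conjectured that for $d>2$ every $d$-regular oriented graph on $n\le 4d+1$ vertices is Hamiltonian. Lo, Patel and Y{\i}ld{\i}z~\cite{LPY1} proved this for $d\ge(1/4+\varepsilon)n$ and large $n$, and they later removed the $\varepsilon$~\cite{LPY2}.

A regular oriented graph on $4d+2$ vertices may be disconnected, so any further progress needs a connectivity assumption. For undirected regular graphs the picture is known. Degree $n/3$ suffices for $2$-connected graphs~\cite{J80}, degree $n/4$ suffices for large $3$-connected graphs~\cite{KLOS2}, and higher connectivity gives nothing more~\cite{Jung,JLZ}. K\"uhn and Osthus~\cite{KO} proposed directed analogues under strong $2$-connectivity. These were disproved in~\cite{LPY1}, where the following condition was introduced. A digraph is \emph{strongly well-connected} if, whenever its vertex set is split into sets $A,B$ of size at least two, some edge from $A$ to $B$ is disjoint from some edge from $B$ to $A$. This holds for strongly $3$-connected digraphs, and for Hamiltonian digraphs on at least five vertices.

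It was shown in~\cite{LPY1} that large strongly well-connected regular digraphs with $d\ge(1/3+\varepsilon)n$ are Hamiltonian. That paper ends by asking whether the following degrees suffice: $n/3$ for strongly well-connected digraphs, $n/6$ for strongly well-connected oriented graphs, $n/4$ for strongly $3$-connected digraphs, and $n/8$ for strongly $3$-connected oriented graphs. It also asks for the threshold for strongly $t$-connected oriented graphs. Our main result gives the exact threshold for strongly well-connected oriented graphs, which turns out to be $(3n-4)/14$.

\begin{theorem}\label{thm:oriented}
There is an $n_0$ such that a $d$-regular oriented graph on $n\ge n_0$ vertices with $n\le(14d+4)/3$ is Hamiltonian if and only if it is strongly well-connected.
\end{theorem}

For $n\le 4d+1$ the condition holds automatically (Remark~\ref{rem:jackson}), so Theorem~\ref{thm:oriented} contains Jackson's conjecture for large $n$. Our second result confirms the value $n/3$.

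\begin{theorem}\label{thm:digraph}
There is an $n_0$ such that a $d$-regular digraph on $n\ge n_0$ vertices with $n\le 3d$ is Hamiltonian if and only if it is strongly well-connected.
\end{theorem}

Both theorems fail if one more vertex is allowed, even for strongly $3$-connected graphs (Proposition~\ref{prop:exact}). Thus the values $n/6$, $n/4$ and $n/8$ are all too small. To treat arbitrary connectivity, define $c_t$ and $c'_t$ as follows.
\[
\begin{array}{c|cccccc}
t & 1,2 & 3,4 & 5,6 & 7,8 & 9,10 & \ge 11\\ \hline
c_t & 4 & 14/3 & 5 & 17/3 & 6 & 20/3\\
c'_t & 2 & 3 & 4 & 4 & 4 & 4
\end{array}
\]

\begin{theorem}\label{thm:t}
There is an absolute constant $C$ such that the following holds for every $t\ge1$. A strongly $t$-connected $d$-regular oriented graph on at most $c_td-C$ vertices is Hamiltonian, and so is a strongly $t$-connected $d$-regular digraph on at most $c'_td-C$ vertices.
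\end{theorem}

Every entry of the table is best possible (Proposition~\ref{prop:t}). In particular, no fixed connectivity brings the degree threshold for oriented graphs below $(3/20-o(1))n$.

Our starting point is the partition of a dense regular digraph into bipartite robust expanders from~\cite{LPY2}, which rests on work of K\"uhn, Lo, Osthus and Staden~\cite{KLOS1}. Balancing such a partition by a path system is a method used in~\cite{KLOS1,GL,LPY1,LPY2}, and flows were used for this purpose in~\cite{LPY2}. What we add is a reduction to cycles in an Eulerian multidigraph on at most seven nodes, together with an exact analysis of when a suitable cycle exists.

The examples are given in the next subsection. Section~\ref{sec:prelim} contains the tools and a sketch of the proof. In Section~\ref{sec:frames} we define the partitions that we use and bound the sizes of their parts. We construct them in Section~\ref{sec:balance}, and obtain Hamilton cycles from them in Section~\ref{sec:link}. The theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} describes what remains open.

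\subsection{Non-Hamiltonian examples}

As in~\cite{LPY1}, a \emph{$k^2$-partition} of a digraph is a partition $\{V_{ij}:i,j\in[k]\}$ of its vertex set, with empty parts allowed. Put $V_{i*}=\bigcup_jV_{ij}$ and $V_{*j}=\bigcup_iV_{ij}$. An edge from $V_{i*}$ to $V_{*j}$ has \emph{type} $ij$. It is \emph{good} if $i=j$ and \emph{bad} otherwise. A \emph{piece} is a digraph with such a partition in which all edges are good and $|V_{i*}|=|V_{*i}|$ for all $i$.

Let $d$ be large. We use three $d$-regular oriented pieces $O_1,O_2,O_3$, where $O_k$ has $k$ indices. The piece $O_1$ is a regular tournament on $2d+1$ vertices. The piece $O_3$ is the blow-up of a directed triangle with classes $X_1,X_2,X_3$ of size $d$, where $V_{i*}=X_i$ and $V_{*i}=X_{i+1}$ (indices modulo $3$).

The piece $O_2$ is a regular version of H\"aggkvist's construction~\cite{Hag}. It has $|V_{11}|=a$, $|V_{22}|=b$ and $|V_{12}|=|V_{21}|=s$, where $(a,b,s)$ is
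\[
(2q-1,\,2q,\,2q+1),\qquad(2q+1,\,2q+1,\,2q+1)\qquad\text{or}\qquad(2q+1,\,2q+1,\,2q+2)
\]
according as $d=3q$, $3q+1$ or $3q+2$. Include all edges along $V_{12}\to V_{11}\to V_{21}\to V_{22}\to V_{12}$, and place $(d-s)$-regular oriented graphs on $V_{11}$ and $V_{22}$. On disjoint sets of pairs, place a $(d-a)$-regular bipartite graph directed from $V_{12}$ to $V_{21}$ and a $(d-b)$-regular one directed from $V_{21}$ to $V_{12}$. This is possible because $a,b\ge2(d-s)+1$ and $2d-a-b\le s$. The order of $O_2$ is $\lceil(8d+2)/3\rceil$.

Now take two disjoint pieces with disjoint index sets, and let $i$ be an index of one and $j$ an index of the other. A \emph{connector on $\{i,j\}$} is either a directed $4$-cycle alternating between $V_{ii}$ and $V_{jj}$ (a \emph{square}), or a path $yzx$ with $y\in V_{i*}$, $z\in V_{jj}$ and $x\in V_{*i}$. A single square is the obstruction used in~\cite{LPY1}.

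\begin{proposition}\label{prop:forest}
Let $G$ consist of two pieces and some vertex-disjoint connectors, on distinct pairs which form a forest. If each piece has a vertex outside the connectors, then $G$ is not Hamiltonian.
\end{proposition}

\begin{proof}
Let $H$ be a Hamilton cycle. Since $|V_{i*}|=|V_{*i}|$, it has as many bad edges starting in $V_{i*}$ as ending in $V_{*i}$. The pairs form a forest, so $H$ uses equally many edges of each connector in the two directions. It cannot contain a whole square. Hence it uses either no edge of a given connector, or exactly two consecutive edges. Move the middle vertex of each such pair of edges to the other piece. This splits $V(G)$ into two non-empty sets with no edge of $H$ between them, a contradiction.
\end{proof}

Each piece below stays strongly connected after the deletion of any bounded number of vertices. For the oriented pieces, this is because they have at most $3d+O(1)$ vertices, while a source component and a sink component would each have at least $2d-O(1)$. For the other pieces it is clear. So if $t$ is fixed, matchings of size $t$ in both directions between two pieces make their union strongly $t$-connected.

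\begin{proposition}\label{prop:exact}
For all large $d$, there are a non-Hamiltonian strongly $3$-connected $d$-regular oriented graph on $\lceil(14d+5)/3\rceil$ vertices and a non-Hamiltonian strongly $4$-connected $d$-regular digraph on $3d+1$ vertices.
\end{proposition}

\begin{proof}
Take $O_2$ and $O_1$, giving the latter the index $3$. In $O_2$ choose a directed cycle $xpqy$ with $x\in V_{12}$, $p,q\in V_{11}$ and $y\in V_{21}$. In $O_1$ choose a directed triangle $zrs$. Delete the edges of these two cycles, and add those of the directed cycles $xyz$ and $prqs$. The result is oriented and $d$-regular. The edge $xy$ is good, $yzx$ is a connector on $\{2,3\}$, and $prqs$ is a square on $\{1,3\}$. The matchings $\{pr,qs,yz\}$ and $\{rq,sp,zx\}$ give strong $3$-connectivity, and Proposition~\ref{prop:forest} applies.

For the digraph, let the first piece have $|V_{11}|=|V_{22}|=2$, $|V_{12}|=|V_{21}|=d-2$ and all possible good edges. Let the second be the complete digraph on $d+1$ vertices minus two disjoint $2$-cycles. Exactly eight vertices have in- and outdegree $d-1$. Cover them by a square on $\{1,3\}$ and a square on $\{2,3\}$.
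\end{proof}

\begin{proposition}\label{prop:t}
For fixed $t$ and all large $d$, there are a non-Hamiltonian strongly $t$-connected $d$-regular oriented graph on at most $c_td+O(1)$ vertices, and such a digraph on at most $c'_td+O(1)$ vertices.
\end{proposition}

\begin{proof}
For each index $i$, each piece $O_k$ has any bounded number of edge-disjoint matchings consisting of $d-1$ edges of type $ii$. (In $O_2$, combine a perfect matching between $V_{12}$ and $V_{21}$ with a matching inside $V_{ii}$.) Replacing every edge $xy$ of such a matching by $xuy$, where $u$ is a single new vertex, adds to $V_{ii}$ a vertex of in- and outdegree $d-1$.

Take $O_{k_1}$ and $O_{k_2}$, and a spanning tree of the complete bipartite graph between their index sets. For each edge of the tree, add four new vertices in this way and join them by a square. We obtain a $d$-regular oriented graph that is strongly $2(k_1+k_2-1)$-connected and, by Proposition~\ref{prop:forest}, not Hamiltonian. The choices $(k_1,k_2)=(1,1),(1,2),(1,3),(2,3),(3,3)$ give the values of $c_t$ for $t\le10$.

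For larger $t$ we adapt the example of Jung~\cite{Jung} and Jackson, Li and Zhu~\cite{JLZ}. Delete a vertex $z\in V_{21}$ from $O_2$. Add two copies of $O_1$, and remove from them matchings of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. For each removed edge $uv$, add an edge from a former inneighbour of $z$ to $v$ and an edge from $u$ to a former outneighbour of $z$, using each neighbour once. The result is $d$-regular and strongly $t$-connected, and has $20d/3+O(1)$ vertices. A Hamilton cycle would have to enter each of the $|V_{1*}|-1$ vertices of $V_{*1}\setminus\{z\}$, and both tournaments, from distinct vertices of $V_{1*}$. This is impossible.

The same construction, with the complete bipartite digraph with classes of size $d$ and two complete digraphs on $d+1$ vertices, gives a digraph on $4d+1$ vertices. Digraphs for $t\le4$ come from Proposition~\ref{prop:exact} and from the strongly $2$-connected example on $2d+2$ vertices in~\cite{LPY1}.
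\end{proof}

\section{Notation and preliminaries}\label{sec:prelim}

Digraphs have no loops or parallel edges, and all paths and cycles are directed. We write $e(A,B)$ for the number of edges from $A$ to $B$. We write $G[A,B]$ for the undirected bipartite graph formed by these edges on disjoint copies of $A$ and $B$. A \emph{matching} is a set of vertex-disjoint edges, and a \emph{path system} is a set of vertex-disjoint paths. As usual, $x\ll y$ means that $x$ is small enough in terms of $y$.

Fix a $k^2$-partition and a path system $\Q$. We regard every vertex not covered by $\Q$ as a one-vertex path of $\Q$. Let $a_{ij}(\Q)$ be the number of edges of type $ij$ in $\Q$. We call $\Q$ \emph{balanced} if
\[
\sum_{j\ne i}\bigl(a_{ij}(\Q)-a_{ji}(\Q)\bigr)=|V_{i*}|-|V_{*i}|\qquad\text{for all }i.
\]
If some path of $\Q$ starts in $V_{*i}$ and ends in $V_{j*}$, then $\Q$ \emph{links} the unordered pair $\{i,j\}$.

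\subsection{Tools}

In a $d$-regular digraph, counting the edges that start in $V_{i*}$ and those that end in $V_{*i}$ gives the following identity from~\cite{LPY1}:
\begin{equation}\label{eq:div}
\sum_{j\ne i}\bigl(e(V_{i*},V_{*j})-e(V_{j*},V_{*i})\bigr)=d\,(|V_{i*}|-|V_{*i}|).
\end{equation}
By K\"onig's theorem, if the vertex set of a strongly $t$-connected digraph is split into two sets of size at least $t$, then there is a matching of size $t$ from either set to the other.

We also use the integrality of network flows in the following standard form. Suppose that a non-negative flow has integer net outflow at every node. Then it is the expectation of a random integer flow with the same net outflows, in which the value on each arc is rounded up or down.

\subsection{Robust expanders}

A bipartite graph on $N$ vertices with classes $A,B$ is a \emph{bipartite robust $(\nu,\tau)$-expander} if, for every $S\subseteq A$ with $\tau|A|\le|S|\le(1-\tau)|A|$, at least $|S|+\nu N$ vertices of $B$ have at least $\nu N$ neighbours in $S$. We quote three results from~\cite{LPY2}. The first is derived there from~\cite{KLOS1}, and the last from the Hamiltonicity of robust outexpanders~\cite{KOT}.

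\begin{theorem}[{\cite[Theorem~3.5]{LPY2}}]\label{thm:structure}
For every $\tau>0$ and every non-decreasing $\varphi:(0,1)\to(0,1)$ there is an $n_0$ with the following property. Let $G$ be a $d$-regular digraph on $n\ge n_0$ vertices with $d\ge n/7$. Then there are $\rho,\nu$ with $1/n_0\le\rho\le\nu\le\tau$, $\rho\le\varphi(\nu)$ and $1/n_0\le\varphi(\rho)$, and an $m^2$-partition $\{U_{ab}\}$ with $m\le n/(d-2\rho n)$, such that for all $a,b\in[m]$:
\begin{itemize}
\item[\rm(i)] $G[U_{a*},U_{*a}]$ is a bipartite robust $(\nu,\tau)$-expander of minimum degree at least $d/m$;
\item[\rm(ii)] all but at most $2\rho n$ vertices of $U_{ab}$ have at least $d-2\rho n$ outneighbours in $U_{*a}$ and at least $d-2\rho n$ inneighbours in $U_{b*}$.
\end{itemize}
\end{theorem}

\begin{lemma}[{\cite[Lemma~3.1]{LPY2}}]\label{lem:perturb}
Let $1/N\ll\nu\le\tau\ll1$. Suppose that the sets $A,B$ induce an $N$-vertex bipartite robust $(\nu,\tau)$-expander in a bipartite graph, and that $|A\triangle A'|+|B\triangle B'|\le\nu|A|/4$. Then $A',B'$ induce a bipartite robust $(\nu/2,2\tau)$-expander.
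\end{lemma}

\begin{lemma}[{\cite[Lemma~4.1]{LPY2}}]\label{lem:ham}
Let $1/N\ll\nu\le\tau\ll\alpha<1$, and let $\{V_{ij}\}$ be a $k^2$-partition of a digraph $G$. Suppose that, for each $i$, we have $|V_{i*}|=|V_{*i}|\ge N$ and $G[V_{i*},V_{*i}]$ is a bipartite robust $(\nu,\tau)$-expander of minimum degree at least $\alpha|V_{i*}|$. If the pairs $\{i,j\}$ with $V_{ij}\neq\emptyset$ form a connected graph on $[k]$, then $G$ is Hamiltonian.
\end{lemma}

\subsection{Sketch proof}

By the results above, it is enough to find a small balanced path system whose linked pairs connect all the indices. If there are very many edges of type $ab$, then we may choose rather freely how many of them to use, so we merge $a$ and $b$. After all such merges only $O(d)$ bad edges remain. The merged indices fall into \emph{blocks}, each of which is connected automatically. Rounding a flow gives a balanced path system, and small changes to it correspond to cycles in an Eulerian multidigraph $R$.

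It remains to connect the blocks. The examples show that two blocks with $k$ indices in total may resist connectivity $2k-2$. We show that connectivity $2k-1$ is enough for the values of $k$ that occur. In an oriented graph, blocks with one, two and three indices have at least about $2d$, $8d/3$ and $3d$ vertices, and this accounts for the numbers $c_t$. For the exact results we keep track of the additive constants. The point is that a vertex incident with many bad edges can save at most one vertex in the count, which is cancelled by counting that vertex itself.

\section{Partitions with few bad edges}\label{sec:frames}

The following definition records everything that we need from the partition.

\begin{definition}\label{def:frame}
Let $G$ be a $d$-regular digraph. An \emph{$L$-frame} of $G$ consists of a $k^2$-partition $\{V_{ij}\}$ with $k\le7$, a partition of $[k]$ into \emph{blocks}, a set $Z\subseteq V(G)$, and non-negative integers $f_{ij}$ ($i\ne j$) with sum $\|f\|$, such that:
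\begin{itemize}
\item[(F1)] $|Z|\le L$, $\|f\|\le L$, and $|V_{i*}|,|V_{*i}|\ge d/8$ for all $i$;
\item[(F2)] there are at most $Ld$ bad edges, and at most $(\|f\|+1/4)d$ of them avoid $Z$;
\item[(F3)] $V_{ij}\subseteq Z$ whenever $i$ and $j$ lie in different blocks;
\item[(F4)] $\sum_{j\ne i}(f_{ij}-f_{ji})=|V_{i*}|-|V_{*i}|$ for all $i$;
\item[(F5)] if there is a connecting adjustment, then $G$ is Hamiltonian.
\end{itemize}
Here an \emph{adjustment} is a pair $(\Q,f')$, where $\Q$ is a path system with at most seven edges, all bad, and the $f'_{ij}$ are non-negative integers. We require that $f'_{ij}=0$ whenever $f_{ij}=0$, that $\sum|f'_{ij}-f_{ij}|\le7$, and that
\[
\sum_{j\ne i}\bigl(a_{ij}(\Q)+f'_{ij}-a_{ji}(\Q)-f'_{ji}\bigr)=|V_{i*}|-|V_{*i}|\qquad\text{for all }i.
\]
The adjustment \emph{joins} $i$ and $j$ if $\Q$ links them or $f'_{ij}+f'_{ji}>0$. It is \emph{connecting} if the joined pairs form a connected graph once each block is contracted to a point.
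\end{definition}

By (F4), $(\emptyset,f)$ is an adjustment, which we call \emph{trivial}. To find others, define a multidigraph $R$ on $[k]$ as follows. Each bad edge of type $ij$ is a \emph{real} arc from $i$ to $j$. Whenever $f_{ij}>0$, add one \emph{virtual} arc from $i$ to $j$ and $df_{ij}+1$ virtual arcs from $j$ to $i$. By~\eqref{eq:div} and (F4), $R$ is Eulerian in the sense that indegree equals outdegree at every node.

\emph{Every cycle of $R$ whose real arcs form a path system $\Q$ in $G$ gives an adjustment $(\Q,f')$.} Indeed, for each virtual arc of the cycle that arises from $f_{ij}$, we raise $f_{ij}$ by one if the arc goes from $i$ to $j$, and lower it by one otherwise.

In the rest of this section $L$ is fixed, $d$ is large, and implied constants depend only on $L$. Put $\sigma(1)=2$, $\sigma(2)=8/3$ and $\sigma(r)=r$ for $r\ge3$.

\begin{lemma}\label{lem:size}
Let $G$ be a $d$-regular digraph on $n$ vertices with an $L$-frame whose blocks have sizes $k_1,\dots,k_p$.
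\begin{itemize}
\item[\rm(i)] If $s$ blocks have size one, then $n\ge kd+s-\|f\|$.
\item[\rm(ii)] If $G$ is oriented, then $n\ge\sum_{h}\sigma(k_h)d-O(1)$.
\item[\rm(iii)] If $G$ is oriented, the blocks are $\{1,2\}$ and $\{3\}$, and $\|f\|=0$, then $n\ge(14d+5)/3$.
\end{itemize}
\end{lemma}

\begin{proof}
By (F2), $d|V_{*i}|\le|V_{i*}||V_{*i}|+Ld$, so (F1) gives $|V_{i*}|\ge d-8L$. Similarly $|V_{*i}|\ge d-8L$.

(i) Let $A_i=V_{i*}\setminus Z$ and $B_i=V_{*i}\setminus Z$. Let $\zeta_i$ count the edges that start in $A_i$ and are bad or end in $Z$. Then $\sum_i\zeta_i\le(|Z|+\|f\|+1/4)d$. Averaging the outdegrees over $A_i$ gives $d\le|B_i|+\zeta_i/|A_i|$. If $\{i\}$ is a block, then $A_i=B_i$ by (F3), so we may subtract $1$ from the right-hand side. Summing over $i$, we get
\[
kd\le(n-|Z|)-s+(|Z|+\|f\|+1/4)+o(1).
\]
The claim follows because $n$ is an integer.

(ii) Let $W_{ij}=V_{ij}\setminus Z$. Let $\xi_{ij}$ count the pairs $(v,e)$ where $v\in W_{ij}$ and $e$ is an edge at $v$ that is bad or meets $Z$. Then
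\begin{equation}\label{eq:xi}
\sum_{i,j}\xi_{ij}\le2(|Z|+\|f\|+1/4)d.
\end{equation}
Every vertex has $2d$ distinct neighbours. So if $\{i\}$ is a block, then
\begin{equation}\label{eq:one}
2d\le|W_{ii}|-1+\xi_{ii}/|W_{ii}|,
\end{equation}
and hence $|W_{ii}|\ge2d-O(1)$. A block of size $r\ge3$ accounts for at least $rd-O(1)$ vertices.

Now let $\{1,2\}$ be a block, and let $N=|W_{11}|+|W_{12}|+|W_{21}|+|W_{22}|$. No good edge joins $W_{11}$ to $W_{22}$, or lies inside $W_{12}$ or $W_{21}$. Therefore, whenever the denominator is non-zero,
\begin{equation}\label{eq:two}
2d\le N-|W_{jj}|-1+\frac{\xi_{ii}}{|W_{ii}|}\quad\text{and}\quad 2d\le N-|W_{ij}|+\frac{\xi_{ij}}{|W_{ij}|}\qquad\text{for }\{i,j\}=\{1,2\}.
\end{equation}
If one of $W_{12},W_{21}$ has fewer than $d/10$ vertices, then $W_{11}$ and $W_{22}$ both have at least $0.9d-O(1)$. If one of $W_{11},W_{22}$ has fewer than $d/10$ vertices, then $W_{12}$ has at least $0.9d-O(1)$. In both cases~\eqref{eq:two} gives $N\ge2.9d-O(1)$. Otherwise we may add the four inequalities in~\eqref{eq:two} to get
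\begin{equation}\label{eq:sum}
3N\ge8d+2-\sum_{i,j\in[2]}\xi_{ij}/|W_{ij}|\ge8d-O(1).
\end{equation}
This proves (ii).

(iii) We may assume that $n\le14d/3+2$. Then $|W_{33}|=2d+O(1)$ and $N=8d/3+O(1)$, so each of the four sets in~\eqref{eq:two} has at least $d/10$ vertices. By~\eqref{eq:two} each has at most $2d/3+O(1)$ vertices, and so each has $2d/3+O(1)$. Now~\eqref{eq:sum}, \eqref{eq:one} and~\eqref{eq:xi} give
\[
n=N+|W_{33}|+|Z|\ge\frac{8d+2}{3}+(2d+1)+|Z|-\frac{1}{2d}\sum_{i,j}\xi_{ij}-o(1)\ge\frac{14d+5}{3}-\frac14-o(1).
\]
Since $3n$ is an integer, (iii) follows.
\end{proof}

\section{Balancing partitions}\label{sec:balance}

In this section we show that frames exist. We first find one path system that has a surplus of edges of every frequent type. Treating vertices of large degree separately from the remaining edges is an idea from~\cite[Section~4]{LPY1}.

\begin{lemma}\label{lem:reservoir}
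Let $1/n\ll\gamma\ll1$ and $n/7\le d\le n$. Let $\{U_{ab}\}$ be an $m^2$-partition of an $n$-vertex digraph, where $m\le7$. Suppose that there are at most $\gamma n^2$ bad edges, and that at most $6d/7$ of them start, and at most $6d/7$ end, at any one vertex. Put $w_{ab}=e(U_{a*},U_{*b})/d$. Then some path system has exactly $\lceil1.05w_{ab}\rceil$ edges of type $ab$ for all $a\ne b$ with $w_{ab}\ge10^6$, and no other edges.
\end{lemma}

\begin{proof}
Let $c$ range over the at most $42$ types in question. Let $E_c$ be the set of edges of type $c$, and let $d_c^\pm(v)$ denote degrees in $E_c$. Call $v$ an \emph{out-centre} of $c$ if $d_c^+(v)\ge10^{-7}d$, and define \emph{in-centres} in the same way. Let $E_c^0\subseteq E_c$ consist of the edges that neither start at an out-centre of $c$ nor end at an in-centre of $c$. Greedily choose a matching $M_c\subseteq E_c^0$ of size at least $10^7|E_c^0|/(4d)$.

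Treat the vertices independently as follows. A vertex is reserved for at most one type, and for each type with probability $10^{-3}$. An unreserved vertex $v$ receives at most one out-label, equal to $c$ with probability $7d_c^+(v)/(6d)$. It also receives at most one in-label, equal to $c$ with probability $7d_c^-(v)/(6d)$. Let $T_c$ count the out-centres of $c$ with out-label $c$, the in-centres of $c$ with in-label $c$, and the edges of $M_c$ with both ends reserved for $c$. Then
\[
\mathbb E T_c\ge0.958\cdot\frac76\cdot\frac{|E_c\setminus E_c^0|}{d}+\frac{10|E_c^0|}{4d}\ge1.1w_c.
\]
The centres contribute a sum of independent variables with values in $\{0,1,2\}$, and the edges contribute a binomial variable. Hence $\operatorname{Var}T_c\le4\,\mathbb ET_c$. By Chebyshev's inequality, $\mathbb P(T_c<1.05w_c)\le4\cdot22^2/\mathbb ET_c<1/42$. So we can fix an outcome in which $T_c\ge1.05w_c$ for all $c$.

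Keep $\lceil1.05w_c\rceil$ of the objects counted by each $T_c$. For each kept label $c$ in turn, choose an edge of type $c$ that starts (for an out-label) or ends (for an in-label) at the labelled vertex. Choose it so that its other end lies in no kept object and no earlier edge. This is possible because only $O(\gamma n)<10^{-7}d$ vertices are involved in total. These edges and the kept matching edges form disjoint paths of length at most two.
\end{proof}

\begin{lemma}\label{lem:frame}
There are absolute constants $L$ and $n_0$ such that every $d$-regular digraph $G$ on $n\ge n_0$ vertices with $d\ge n/7$ has an $L$-frame.
\end{lemma}

\begin{proof}
Choose constants $10^6\le L_0<L_1<\dots<L_{100}=L$, each sufficiently large in terms of the previous one. Apply Theorem~\ref{thm:structure} with $1/n\ll\rho\ll\nu\le\tau\ll1/L$. We obtain an $m^2$-partition $\{U_{ab}\}$ with $m\le7$ and at most $100\rho n^2$ bad edges. It satisfies the hypotheses of Lemma~\ref{lem:reservoir}.

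\medskip\noindent\emph{Step 1: merging indices.}
Consider the at most $91$ numbers $w_{ab}=e(U_{a*},U_{*b})/d$ (for $a\ne b$) and $|U_{ab}|$. There are consecutive constants $\ell=L_r$ and $K=L_{r+1}$ such that none of these numbers lies strictly between $\ell$ and $K$. We write $O_\ell(1)$ for quantities bounded in terms of $\ell$, and we may assume that $K$ is much larger than all of them. Call $ab$ \emph{heavy} if $w_{ab}\ge K$, and \emph{large} if $|U_{ab}|\ge K$.

The heavy pairs form a graph on $[m]$. Call its components \emph{clusters}, and number them $1,\dots,k$. Two clusters are in the same block if they lie in the same component of the graph formed by the heavy and the large pairs together. Merging the indices in each cluster gives a $k^2$-partition $\{V^0_{ij}\}$ with at most $42\ell d$ bad edges.

Let $\delta=1/(200(\ell+1))$. Let $Z$ consist of the vertices of all parts $U_{ab}$ that are not large, together with all vertices incident with at least $\delta^2d/200$ bad edges of $\{V^0_{ij}\}$. Then $|Z|=O_\ell(1)$. Put $\eta=\delta/(100(|Z|+1))$.

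\medskip\noindent\emph{Step 2: rounding a flow.}
Form a network with nodes $1,\dots,k$ and two further nodes $z^+,z^-$ for each $z\in Z$. Each edge $uv$ of $G$, of type $ij$ in $\{V^0_{ij}\}$, carries flow $1/d$. This flow starts at $u^+$ if $u\in Z$ and at $i$ otherwise. It ends at $v^-$ if $v\in Z$ and at $j$ otherwise. Discard loops and merge parallel arcs. The net outflow is $1$ at $z^+$, is $-1$ at $z^-$, and is $|V^0_{i*}\setminus Z|-|V^0_{*i}\setminus Z|$ at $i$. Let $\omega\le42\ell$ be the total flow on the arcs inside $[k]$.

Call an arc \emph{negligible} if it lies inside $[k]$ and carries less than $\delta/100$, or if it does not lie inside $[k]$ and carries less than $\eta$. All arcs from a node $u^+$ to a node $v^-$ are negligible. The negligible arcs carry at most $42\delta/100+14|Z|\eta+|Z|^2/d\le\delta$ in total. So a random rounding of the flow uses a negligible arc with probability at most $\delta$. Its total value inside $[k]$ has mean $\omega$ and never exceeds $42\ell+42$. Hence some rounding uses no negligible arc and has total value at least $\omega-\delta(42\ell+42)\ge\omega-1/4$ inside $[k]$. Fix such a rounding, and let $f_{ij}$ be its value on the arc from $i$ to $j$.

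Each node $z^+$ sends its unit of flow to some $i\in[k]$. Then $z$ has at least $\eta d/7$ outneighbours in $U_{*a}\setminus Z$ for some $a$ in cluster $i$. Similarly, $z^-$ receives its unit from some $j\in[k]$, and $z$ has at least $\eta d/7$ inneighbours in $U_{b*}\setminus Z$ for some $b$ in cluster $j$. Move $z$ to the part with indices $ab$. Doing so for all $z\in Z$ gives a partition $\{U'_{ab}\}$. Let $\{V_{ij}\}$ be obtained from it by merging the indices in each cluster.

Only vertices of $Z$ have moved, so (F1)--(F3) hold. The net outflow of the rounded flow at $i$ is
\[
\sum_{j\ne i}(f_{ij}-f_{ji})+|V_{*i}\cap Z|-|V_{i*}\cap Z|=|V_{i*}\setminus Z|-|V_{*i}\setminus Z|,
\]
which gives (F4). Moreover, if $f_{ij}>0$, then $G-Z$ has at least $\delta d/100$ edges of type $ij$. By the definition of $Z$, it has a matching of at least $1/\delta=200(\ell+1)$ such edges.

\medskip\noindent\emph{Step 3: proof of (F5).}
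Let $(\Q,f')$ be a connecting adjustment. Using the matchings just found, add to $\Q$ exactly $f'_{ij}$ edges of type $ij$ for all $i\neq j$, disjoint from each other, from the edges of $\Q$ and from $Z$. The resulting path system $\Q_1$ has $O_\ell(1)$ edges and is balanced for $\{V_{ij}\}$. By (F3), its linked pairs connect the blocks.

Let $\Q^*$ be the path system given by Lemma~\ref{lem:reservoir} for $\{U_{ab}\}$. Choose an edge $e_{ab}$ of $\Q^*$ of each heavy type $ab$, and a vertex $v_{ab}$ in each large part $U_{ab}$. Choose them disjoint from each other, from $Z$ and from the edges of $\Q_1$. Let $Y$ consist of $Z$, the ends of the edges of $\Q_1$, and all the vertices just chosen. For each heavy type $ab$, at least $1.05w_{ab}-O_\ell(1)$ edges of $\Q^*$ of that type avoid $Y$.

We claim that there are integers $y_{ab}=w_{ab}+O_\ell(1)$ such that adding $y_{ab}$ edges of each heavy type $ab$ makes $\Q_1$ balanced for $\{U'_{ab}\}$. Start with $y_{ab}=\lfloor w_{ab}\rfloor$. By~\eqref{eq:div}, the balance equation at each $a\in[m]$ then fails by an integer of size $O_\ell(1)$. These errors sum to zero over each cluster, because $\Q_1$ is balanced for $\{V_{ij}\}$ and heavy pairs lie inside clusters. So they can be corrected along a spanning tree of heavy pairs in each cluster, which proves the claim.

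Since $w_{ab}\ge K$, we can add to $\Q_1$ the edge $e_{ab}$ and $y_{ab}-1$ edges of $\Q^*$ of type $ab$ that avoid $Y$, for each heavy $ab$. The result is a path system $\Q_2$ with $O(\rho n)$ edges that is balanced for $\{U'_{ab}\}$.

The linked pairs of $\Q_2$ connect $[m]$. Indeed, each large pair $ab$ is linked by $v_{ab}$. If $ab$ is heavy, then $e_{ab}$ is a path of $\Q_2$ from some part $U_{aa'}$ to some part $U_{b'b}$. It links $a'$ and $b'$, and the pairs $aa'$ and $b'b$ are large since $e_{ab}$ avoids $Z$. So each block is connected. The links of $\Q_1$ between different blocks persist, since the paths that give them lie in $Y$.

Finally, contract each path of $\Q_2$ to a vertex with the inneighbours of its first vertex and the outneighbours of its last vertex, and discard loops. If the path runs from $U'_{*b}$ to $U'_{a*}$, put the new vertex in the part $U''_{ab}$. As $\Q_2$ is balanced, $|U''_{a*}|=|U''_{*a}|$ for all $a$. The bipartite graph between these two sets arises from $G[U_{a*},U_{*a}]$ by adding or removing $O(\rho n)$ vertices and deleting a matching. By Lemma~\ref{lem:perturb} it is a bipartite robust $(\nu/3,2\tau)$-expander, and its minimum degree is at least $\eta d/8$. Since $\tau\ll\eta$, Lemma~\ref{lem:ham} gives a Hamilton cycle in the contracted digraph, and hence one in $G$.
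\end{proof}

\section{Hamilton cycles from frames}\label{sec:link}

Throughout this section, $G$ is a large $d$-regular digraph with an $L$-frame, and $R$ is the multidigraph from Section~\ref{sec:frames}. If there is only one block, then the trivial adjustment is connecting. The first lemma handles well-connected digraphs.

\begin{lemma}\label{lem:well}
Suppose that $G$ is strongly well-connected but not Hamiltonian, and that $k\le3$. Then $k=3$, and either there are two blocks and $\|f\|=0$, or there are three blocks and $\|f\|\le1$.
\end{lemma}

\begin{proof}
The trivial adjustment is not connecting. So we may assume that $k\ge2$ and that $\{k\}$ is a block which it joins to no other index. Thus $V_{k*}=V_{*k}=V_{kk}$, and $f_{ik}=f_{ki}=0$ for all $i$. There are disjoint edges of types $ik$ and $kj$ for some $i,j\ne k$. If $i=j$, they form a cycle of $R$. If $i\ne j$ and $\|f\|>0$, a virtual arc completes them to a cycle of $R$. In either case we obtain an adjustment $(\Q,f')$ that joins $k$ to another index. It is connecting if there are two blocks. It is also connecting if $\|f\|\ge2$, because then $f'_{12}+f'_{21}\ge1$. The lemma follows from (F5).
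\end{proof}

\begin{lemma}\label{lem:three}
If $k=3$, there are three blocks, and $G$ is strongly $5$-connected, then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
We may assume that the trivial adjustment joins $3$ to no other index.

\medskip\noindent\emph{Case 1: it does not join $1$ and $2$.}
Then $V(G)=V_{11}\cup V_{22}\cup V_{33}$ and $\|f\|=0$. Call a pair $ij$ with $i\neq j$ \emph{big} if there is a matching of three edges of type $ij$. By $5$-connectivity, the big pairs form a digraph on $[3]$ without sources or sinks. So either it contains a directed triangle or, after relabelling, $12,21,13,31$ are all big.

Suppose that some directed triangle on $[3]$ has two big pairs and at least one edge of the third type. Starting with that edge, we can greedily choose three disjoint edges of these types, and they give a connecting adjustment. Otherwise there is no edge of type $23$ or $32$, so each of $12,21,13,31$ has a matching of size five. We can then greedily choose four disjoint edges of these types, in this order, which again give a connecting adjustment.

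\medskip\noindent\emph{Case 2: it joins $1$ and $2$.}
By (F4), either $\|f\|>0$ or $|V_{12}|=|V_{21}|>0$. Let $E^+$ be a matching of five edges leaving $V_{33}$, and $E^-$ a matching of five edges entering it. We may assume that at least three edges of $E^+$ have type $31$. If $V_{21}\ne\emptyset$, fix $p\in V_{21}$.

Suppose that there is an edge $yv$ of type $13$. Choose an edge of $E^+$ of type $31$ that avoids $v$, and that also avoids $y$ if $y\in V_{11}$ and $p$ if $y\in V_{12}$. The two edges are disjoint and give an adjustment with $f'=f$ that joins $3$ to another index. It still joins $1$ and $2$: if $\|f\|=0$, then the two edges miss either $p$ or all of $V_{12}$. So we are done in this case.

We may therefore assume that there is no edge of type $13$. Then all edges of $E^-$ have type $23$. By the symmetric argument, we may assume that there is no edge of type $32$, so all edges of $E^+$ have type $31$. As $R$ is Eulerian, it has an arc $g$ from $1$ to $2$. At most one edge of $E^+$ and at most one edge of $E^-$ meets $g$, and $g$ does not contain $p$. So we can choose $e\in E^+$ and then $e'\in E^-$ such that $e,e',g$ are disjoint and avoid $p$. These three arcs form a cycle of $R$. If $p$ exists, then it links $1$ and $2$, while $e$ links $3$ to another index. Otherwise $e$ links $3$ to $1$ and $e'$ links $2$ to $3$. In both cases the adjustment is connecting.
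\end{proof}

The next lemma is the counterpart of Proposition~\ref{prop:forest}. The difficulty is that the edges on a cycle of $R$ may contain a cycle of $G$.

\begin{lemma}\label{lem:two}
Suppose that there are two blocks, and that either $k\le3$, or $k\le6$ and $G$ is oriented. If $G$ is strongly $(2k-1)$-connected, then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
Suppose not. The trivial adjustment is not connecting, so the two indices of each vertex lie in the same block. This splits $V(G)$ into two \emph{sides}. Call an arc of $R$ \emph{crossing} if it joins the two blocks. Let $M$ be the union of two matchings of size $2k-1$ between the sides, one in each direction. Its $4k-2$ edges are crossing arcs, with distinct first vertices and distinct last vertices.

A set of real arcs that forms a path or a cycle in $G$ is called a \emph{$G$-path} or a \emph{$G$-cycle}. A real arc \emph{obstructs} $e\in M$ if, as an edge of $G$, it ends at the first vertex of $e$ or starts at the last vertex of $e$. Virtual arcs obstruct nothing. We use the following facts repeatedly.
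\begin{itemize}
\item An arc obstructs at most two members of $M$. At most two arcs obstruct both of two given members of $M$.
\item The real arcs on a path or cycle of $R$ have distinct first vertices and distinct last vertices. So they form vertex-disjoint $G$-paths and $G$-cycles.
\item A $G$-cycle has equally many crossing arcs in the two directions.
\end{itemize}

Let $e\in M$ be an arc from $i$ to $j$. A \emph{return path} for $e$ is a path in $R$ from $j$ to $i$, none of whose arcs obstructs $e$. If a return path contained no $G$-cycle, then together with $e$ it would give an adjustment in which $e$ is a whole path. This adjustment would be connecting. Hence
\begin{equation}\label{eq:dirty}
\text{every return path contains a $G$-cycle.}
\end{equation}
A return path has an odd number of crossing arcs, so one of them lies outside this $G$-cycle. Thus every return path has at least three arcs, and at least four if $G$ is oriented.

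Each component of $R$ is strongly connected. Take an in-branching and an out-branching with a common root in each component. They have at most $2k-2$ arcs in total, which obstruct at most $4k-4$ members of $M$. So some member of $M$ has a return path. It follows that $G$ is oriented and $k\in\{5,6\}$. Every return path now has four or five arcs and contains exactly one $G$-cycle, which is a triangle if the path has four arcs.

\begin{claim}\label{cl:1}
Let $k=6$. Let $P$ be a path of four arcs from $y$ to $z$, whose first arc $g$ lies in a $G$-triangle contained in $P$. Let $w$ be the node outside $P$. Then there is no set $\Sigma\subseteq M$ of four arcs, none obstructed by $P$, in which three go from $z$ to $y$ and the fourth goes from $z$ or $w$ to $y$.
\end{claim}

\begin{proof}
Suppose that $\Sigma$ exists. The only $G$-path with at least two arcs in $P-g$ is the rest of the triangle. So $P-g+r$ contains no $G$-cycle for any arc $r\ne g$. An arc $r\ne g$ from $y$ to a node of $P$ would thus give a return path, for one of the three arcs from $z$, that violates~\eqref{eq:dirty}. Since $y$ has outdegree at least four, there are at least three arcs from $y$ to $w$. Some arc enters $\{y,w\}$ other than $g$'s cycle requires: indeed three arcs of $\Sigma$ enter this set, so at least three arcs leave it. Hence there is an arc $r'$ from $w$ to $P-y$.

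Let $P'$ be the path from $w$ to $z$ that starts with $r'$ and then follows $P$. It has at most four arcs and no $G$-cycle, so at most two of its maximal $G$-paths have two or more arcs. We can therefore choose an arc $r$ from $y$ to $w$ such that $r+P'$ contains no $G$-cycle.

All edges of $\Sigma$ go from the side of $z$ to the side of $y$. The last vertex of $r$ and the first vertex of $r'$ lie on the same side, so at most one of these two ends can cause an obstruction. Hence $r$ and $r'$ together obstruct at most three arcs of $\Sigma$. A remaining arc of $\Sigma$ has $r+P'$ or $r$ as a return path, contrary to~\eqref{eq:dirty}.
\end{proof}

\begin{claim}\label{cl:2}
No four parallel arcs of $M$ have a common return path.
\end{claim}

\begin{proof}
Suppose that $P$ is such a path, and let $\Gamma$ be its $G$-cycle. If $P$ misses a node, then $k=6$, $P$ has four arcs, and its first or last arc lies in $\Gamma$. This contradicts Claim~\ref{cl:1}, applied with all edges reversed if necessary.

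So $P$ contains every node. Fix $g\in\Gamma$. The four arcs enter the set of nodes that precede $g$ on $P$, so at least four arcs leave this set. Each such arc $r$ forms, with arcs of $P-g$, a return path for one of the four. By~\eqref{eq:dirty}, $r$ closes a $G$-path in $P-g$ with at least two arcs into a $G$-cycle. But there are at most two such $G$-paths if $|\Gamma|=3$, and three if $|\Gamma|=4$. Each is closed by at most one arc, a contradiction.
\end{proof}

Let $D$ be a longest cycle of $R$ that consists of an arc $e\in M$ and a return path for $e$. Let $\Gamma$ be its unique $G$-cycle. The arcs of $D$ outside $\Gamma$ are $e$, a crossing arc $e'$ in the opposite direction and, if $|D|=6$ and $|\Gamma|=3$, one non-crossing arc $h$. Let $R'=D$, unless $D$ misses a node $w$ that is not isolated in $R$. In that case, add to $R'$ one arc entering $w$ and one arc leaving $w$. Let $S$ be the set of arcs of $M$ that $R'$ does not obstruct. Then
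\[
|S|\ge8,\qquad\text{and}\qquad|S|\ge10\ \text{ if }|D|=6.
\]
Every arc of $S$ has a return path in $R'$. By Claim~\ref{cl:2}, $S$ has at most three arcs of each type, so it has at least three types, and at least four if $|D|=6$.

If an arc of $S$ has both ends on $D$, then its return path along $D$ contains $\Gamma$. So the arc goes from the start to the end of a subpath of $D$ that avoids $\Gamma$ and has an odd number of crossing arcs. This subpath is $e$, $e'$, or one of these together with $h$. We deduce the following in the two cases.

If $|D|=6$, then $h$ exists and is adjacent on $D$ to both $e$ and $e'$. So $D$ visits nodes $y,c,c',x,z,w$ in this order, where $\Gamma$ is the subpath from $y$ to $x$.

If $|D|=5$, then $D$ misses a node $w$ and $S$ has an arc at $w$. The return path in $R'$ of any such arc has exactly four arcs, by the choice of $D$, and three of them lie on $D$. Its $G$-triangle must be $\Gamma$, because the only $G$-paths with two arcs in $D$ lie in $\Gamma$. So $D$ visits nodes $y,c,c',x,z$ in this order, where $\Gamma$ is the subpath from $y$ to $x$. Moreover, the arc of $S$ has type $xw$ or $wy$.

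In both cases, every arc of $S$ has type $zy$, $wy$, $xz$ or $xw$. Let $q_z,q_w\le3$ be the numbers of arcs of $S$ of types $zy$ and $wy$. The return paths of these arcs in $R'$ begin with $\Gamma$. Let $g$ be the first arc of $\Gamma$. Suppose that $q_z+q_w\ge4$, and consider an arc $r\ne g$ that leaves $y$.
\begin{itemize}
\item Suppose that $r$ ends at $c$, $c'$ or $x$. One of the $q_z+q_w$ arcs is not obstructed by $r$, and so has a return path that starts with $r$ and continues in $R'-g$. By~\eqref{eq:dirty}, $|D|=6$ and $r$ forms a $G$-triangle with the two arcs of $D$ between $x$ and $w$. So there is at most one such $r$, and none if $|D|=5$.
\item Suppose that $r$ ends at $z$. Then it obstructs all $q_z$ arcs of type $zy$, by~\eqref{eq:dirty}. So there is no such $r$ if $q_z=3$, and there are at most two if $q_z=2$. The same holds for $w$.
\end{itemize}
If $q_z+q_w\ge5$, it follows that $y$ has outdegree at most four, although its indegree is at least five. Hence $q_z+q_w\le4$. By symmetry, at most four arcs of $S$ leave $x$. Therefore $|S|=8$, $|D|=5$ and $q_z+q_w=4$.

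Claim~\ref{cl:1} rules out $\{q_z,q_w\}=\{1,3\}$, so $q_z=q_w=2$. Since $y$ has outdegree at least four, there is an arc $r$ from $y$ to $w$. By symmetry, there is an arc $r'$ from $w$ to $x$. Together with two arcs of $D$, these form a cycle through $x,z,y,w$. Some arc of $S$ is obstructed by neither $r$ nor $r'$, and it has a return path with at most three arcs along this cycle. This contradiction proves the lemma.
\end{proof}

\section{Proofs of main results}\label{sec:main}

In each proof below, $G$ is a large $d$-regular digraph on $n\le7d$ vertices that satisfies the relevant connectivity condition but is not Hamiltonian. (In Theorem~\ref{thm:t}, a large constant $C$ forces $d$ to be large.) Fix a frame given by Lemma~\ref{lem:frame}. It has at least two blocks. The ``only if'' parts of Theorems~\ref{thm:oriented} and~\ref{thm:digraph} were noted in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
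Suppose that $n\le(14d+4)/3$. By Lemma~\ref{lem:size}(ii), there are exactly two blocks and $k\le3$. By Lemma~\ref{lem:well}, $k=3$ and $\|f\|=0$. Now Lemma~\ref{lem:size}(iii) gives $n\ge(14d+5)/3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
Suppose that $n\le3d$. Then $k\le3$ by Lemma~\ref{lem:size}(i). Let $s$ be the number of blocks of size one. By Lemma~\ref{lem:well}, $k=3$ and $s-\|f\|\ge1$. So Lemma~\ref{lem:size}(i) gives $n\ge3d+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
First let $G$ be a strongly $t$-connected digraph. We have $k\ge2$. If $t\ge3$, then $k\ge3$ by Lemma~\ref{lem:two}. If $t\ge5$, then $k\ge4$ by Lemmas~\ref{lem:three} and~\ref{lem:two}. So $n\ge c'_td-O(1)$ by Lemma~\ref{lem:size}(i).

Now let $G$ be oriented. By Lemma~\ref{lem:size}(ii), it suffices to show that $\sum_h\sigma(k_h)\ge c_t$. Suppose that there are at least three blocks. Then the sum is at least $6$, which is enough for $t\le10$. For $t\ge11$, Lemma~\ref{lem:three} gives $k\ge4$, so the sum is at least $2+2+8/3=20/3$.

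Suppose that there are two blocks. For $k=2,3,4,5,6,7$, the minimum of $\sigma(k_1)+\sigma(k_2)$ subject to $k_1+k_2=k$ is
\[
4,\quad14/3,\quad5,\quad17/3,\quad6,\quad7,
\]
respectively. If $k=7$, this exceeds every $c_t$. If $k\le6$, it equals $c_{2k-2}$, and $t\le2k-2$ by Lemma~\ref{lem:two}.
\end{proof}

\begin{remark}\label{rem:jackson}
Every $d$-regular oriented graph with $d\ge3$ and $n\le4d+1$ is strongly well-connected. To see this, note that at least $m(2d+1-m)/2$ edges leave any set of $m$ vertices. So for any partition $(A,B)$ with $|A|,|B|\ge2$ we have $e(A,B)=e(B,A)\ge d\ge3$.

Suppose that every edge from $A$ to $B$ meets every edge from $B$ to $A$. Then two of the former share a vertex $z$. This forces all of the latter to contain $z$, and in turn all of the former. So every edge leaving $A\setminus\{z\}$ or $B\setminus\{z\}$ ends at $z$. If one of these sets has size $m$, then $m(2d+1-m)/2\le\min\{m,d\}$, which gives $m\ge2d$. Hence both sets have size $2d$, and each sends $d$ edges to $z$. This is impossible.
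\end{remark}

\section{Conclusion}\label{sec:concl}

For large $d$, our results give the exact smallest order of a non-Hamiltonian $d$-regular example in the following cases: strongly well-connected or strongly $3$-connected oriented graphs, and strongly well-connected, strongly $3$-connected or strongly $4$-connected digraphs. For higher connectivity we have determined it only up to an additive constant. It would be interesting to find these constants. For instance, is there a $t$ such that every large strongly $t$-connected $d$-regular digraph on at most $4d$ vertices is Hamiltonian?

The assumption that $n$ is large cannot be dropped from Theorem~\ref{thm:oriented}. Locke and Witte~\cite{LW} showed that the circulant on $\mathbb Z_{12}$ with connection set $\{2,3,8\}$ is not Hamiltonian. It is a $3$-regular oriented graph, and it is strongly well-connected by Remark~\ref{rem:jackson}. Our proof gives no reasonable bound on $n_0$, and we do not know the full list of small exceptions.

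\end{document}
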